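\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,float}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title[APC Cannot Be Tested in Boundedly Many Variables]{Almost Polynomial Completeness Cannot Be\\ Tested in Boundedly Many Variables}
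\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an order \(D\) in a quartic number field that has, for
every \(n\geq1\), a Noetherian extension domain \(A_n\) with
\[
 \Int(D^n)\subseteq\Int(A_n^n)
 \qquad\text{but}\qquad
 \Int(D^{n+1})\nsubseteq\Int(A_n^{n+1}).
\]
Such orders exist in every characteristic. Degree four is optimal: one
variable tests almost polynomial completeness over every quadratic
order, and two variables test it over every cubic order.
\end{abstract}

\maketitle

\section{Introduction}

For a domain \(D\) with quotient field \(K\), write
\[
 \Int(D^n)=\{F\in K[X_1,\ldots,X_n]:F(D^n)\subseteq D\}.
\]
Call an extension of domains \(D\subseteq A\) \emph{\(n\)-PC} if
\(\Int(D^n)\subseteq\Int(A^n)\). In Elliott's terminology
\cite{Elliott2007}, the extension is \emph{weakly polynomially
complete} (WPC) when it is \(1\)-PC, and \emph{almost polynomially
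complete} (APC) when it is \(n\)-PC for all \(n\). Adding dummy
variables gives the chain
\begin{equation}
 \mathrm{APC}\Longrightarrow\cdots\Longrightarrow 3\text{-PC}
 \Longrightarrow 2\text{-PC}\Longrightarrow 1\text{-PC}=\mathrm{WPC}.
 \label{eq:chain}
\end{equation}
Throughout, \(O\) denotes \(\Z\) or \(\F_p[t]\). An \emph{order of
degree \(d\)} is a domain that contains \(O\) and is free of rank \(d\)
as an \(O\)-module. Table~\ref{tab:status} records how much of
\eqref{eq:chain} can be reversed.

\begin{table}[H]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.10}
\begin{tabularx}{0.92\textwidth}{@{}lX@{}}
\toprule
Base domain & Status\\
\midrule
Krull domains & WPC \(\Rightarrow\) APC \cite{Elliott2007,Elliott2009}.\\
Non-Noetherian, characteristic \(2\) & WPC \(\nRightarrow\) \(2\)-PC in general \cite{TranNguyen}.\\
Quadratic orders & WPC \(\Rightarrow\) APC (Theorem~\ref{thm:three}).\\
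Cubic orders & \(2\)-PC \(\Rightarrow\) APC, but WPC \(\nRightarrow\) APC in general (Corollary~\ref{cor:degree}).\\
Orders of degree \(d\geq4\) & Every step of \eqref{eq:chain} can be strict over a single order (Theorem~\ref{thm:main}).\\
\bottomrule
\end{tabularx}
\caption{Earlier results and the results of this paper.}
\label{tab:status}
\end{table}

Whether WPC implies APC was asked by Elliott \cite{Elliott2009} and
became Problem~22 of \cite{CFFG}. The implication holds over \(D\) when
each \(\Int(D^m)\) is spanned by products of unary integer-valued
polynomials, as happens for Krull domains
\cite{Elliott2007,Elliott2009}. Recent examples show that this spanning
property can fail \cite{JiangEtAl} and that \(\Int(D)\) need not be
flat \cite{Ma}. Tran and Nguyen \cite{TranNguyen} then answered
Problem~22 negatively. Their base domain is \(\F_2+\pi V\), where \(V\)
is a discrete valuation domain of characteristic \(2\) with infinite
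residue field. It is not Noetherian, and they leave open what happens
under Noetherian or other finiteness hypotheses. Their argument is
specific to characteristic \(2\) and separates only the last two
conditions in \eqref{eq:chain}.

Like theirs, our proof pairs an invariant with a polynomial that
violates it. Their invariant is a mixed derivative. Ours is a sum of
values over an \((n+1)\)-dimensional grid, whose vanishing modulo
\(\pi^3\) survives every \(n\)-ary substitution.

\begin{theorem}\label{thm:main}
Let \(O\) be \(\Z\) or \(\F_p[t]\), and let \(d\geq4\). There are an
order \(D=O[\theta]\) of degree \(d\) and a prime \(\pi\) of \(O\) with
the following property. For every \(n\geq1\), the ring
\(D_{(\pi)}=D\otimes_OO_{(\pi)}\) has a module-finite extension domain
\(A_n\) such that
\[
 \Int(D^n)\subseteq\Int(A_n^n)
 \quad\text{but}\quad
 \Int(D^{n+1})\nsubseteq\Int(A_n^{n+1}).
\]
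Both assertions also hold with \(D_{(\pi)}\) in place of \(D\), and
\(D_{(\pi)}\) is local if \(d=4\). For \(O=\Z\) and \(d=4\), one may
take \(\pi=3\) and \(D=\Z[3\delta]\), where
\(\delta^4-5\delta^2+31=0\).
\end{theorem}

The case \(n=1\) settles the Noetherian question in every
characteristic, even for module-finite extensions of one-dimensional
local domains. If the base may depend on \(n\), both rings can be
orders in the same field (Corollary~\ref{cor:orders}).

The construction uses a singular point with four branches, and it
cannot be done with fewer. Let \(D\) be a one-dimensional Noetherian
domain whose integral closure is a finite \(D\)-module. The
\emph{branches} at a maximal ideal \(\p\) are the minimal primes of the
completion \(\widehat{D_\p}\). They correspond to the maximal ideals of
the integral closure that lie over \(\p\).

\begin{theorem}\label{thm:three}
Let \(D\) be as above, and suppose that there are at most three
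branches at each maximal ideal with finite residue field.
\begin{enumerate}
\item Every \(2\)-PC extension of \(D\) is APC.
\item Some WPC extension of \(D\) fails to be APC if and only if some
maximal ideal with finite residue field has three branches that can be
numbered \(\q_1,\q_2,\q_3\) so that
\[
 [\q_1+\q_2+\q_3:\q_1+\q_2]=2.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:degree}
Let \(\nu(O,d)\) be the least \(n\) such that \(n\)-PC implies APC over
every order of degree \(d\), or \(\infty\) if there is no such \(n\).
Then
\[
 \nu(O,d)=
 \begin{cases}
 1&\text{if \(d\leq2\), or if \(d=3\) and \(O=\F_p[t]\) with \(p\) odd},\\
 2&\text{if \(d=3\) and \(O=\Z\) or \(\F_2[t]\)},\\
 \infty&\text{if \(d\geq4\)}.
 \end{cases}
\]
\end{corollary}

We deduce \cref{thm:three} from a criterion valid for any number of
branches (\cref{thm:criterion}), which turns each implication
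``\(n\)-PC \(\Rightarrow\) \(m\)-PC'' into a question about
congruence-preserving functions on finite rings. Finite generation of
such families of functions was studied by Aichinger, Lazi\'c and
Mudrinski \cite{ALM}. The operations that appear in
Lemma~\ref{lem:difference} are close relatives of those in Bulatov's
classification of clones on \(\Z/p^2\Z\) \cite{Bulatov}. We use no
results from those two papers.

We do use the following standard facts \cite[Chapter~I]{CahenChabert},
whose several-variable forms follow by treating one variable at a time.
\begin{itemize}
\item[(F1)] For a multiplicative subset \(\Sigma\) of a domain \(B\),
one has \(\Sigma^{-1}\Int(B^n)\subseteq\Int((\Sigma^{-1}B)^n)\), with
equality if \(B\) is Noetherian.
\item[(F2)] If \(B\) is local with infinite residue field, then
\(\Int(B^n)=B[X_1,\ldots,X_n]\).
\end{itemize}

\section{The order and a difference lemma}
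\label{sec:order}

In Sections~\ref{sec:order}--\ref{sec:separation}, fix a prime \(\pi\)
of \(O\) whose residue field \(k\) has \(q>2\) elements, and let \(p\)
be the characteristic of \(k\). Let \(V\) be the \(\pi\)-adic
completion of \(O\), with valuation \(v\) and quotient field \(L\). A
bar denotes reduction modulo \(\pi\).

\begin{lemma}\label{lem:split}
Let \(c_1,\ldots,c_r\in O\) be distinct, and let \(\varpi\) be a prime
of \(O\) not associated with \(\pi\). There is a monic \(h\in O[X]\) of
degree \(r\) that is Eisenstein at \(\varpi\) and has \(r\) distinct
roots in \(V\), congruent to \(c_1,\ldots,c_r\) modulo \(\pi^3\).
\end{lemma}

\begin{proof}
Choose a monic \(h\) congruent to \(X^r+\varpi\) modulo \(\varpi^2\)
and to \(\prod_i(X-c_i)\) modulo \(\pi^M\). For large \(M\), Hensel's
lemma supplies the roots.
\end{proof}

Hence there is a monic irreducible \(f\in O[X]\) of degree \(d\) with
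distinct roots \(\theta_1,\ldots,\theta_d\in V\) satisfying
\begin{equation}
 (\theta_1,\theta_2,\theta_3,\theta_4)\equiv(0,\pi^2,\pi,\pi+\pi^2)
 \pmod{\pi^3},
 \qquad \theta_i\equiv1\pmod\pi\quad(i>4).
 \label{eq:roots}
\end{equation}
Fix any such \(f\), and put \(D=O[\theta]=O[X]/(f)\) and
\(K=\Frac(D)\). The assignment
\(\theta\mapsto(\theta_1,\ldots,\theta_d)\) identifies \(K\otimes_OV\)
with \(L^d\). The subring
\[
 R=D\otimes_OV=V[\theta]\subseteq V^d
\]
is compact and open, contains \(V\) diagonally, and contains \(D\) as a
dense subring. Expanding in powers of \(\theta\) shows that
\begin{equation}
 K\cap R=D_{(\pi)},\qquad D[1/\pi]\cap R=D.
 \label{eq:intersect}
\end{equation}

Let \(\Int(R^n)\) be the ring of \(n\)-variable polynomials over
\(L^d\) that map \(R^n\) into \(R\). By continuity, it contains
\(\Int(D^n)\) and \(\Int(D_{(\pi)}^n)\). For \(x\in R^n\), let
\(x_i\in V^n\) be the vector of \(i\)-th coordinates. Each
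\(F\in\Int(R^n)\) is a tuple \((F_1,\ldots,F_d)\) of polynomials over
\(L\), and \(F(x)_i=F_i(x_i)\).

\begin{lemma}\label{lem:relations}
Every \(r\in R\) satisfies \(r_3\equiv r_1\pmod\pi\) and
\[
 r_2-r_1\equiv r_4-r_3\equiv\pi(r_3-r_1)\pmod{\pi^3}.
\]
\end{lemma}

\begin{proof}
For \(i\leq4\) we have \(\theta_i^2\equiv\pi\theta_i\pmod{\pi^3}\).
Thus there are \(a,b\in V\) with \(r_i\equiv a+b\theta_i\pmod{\pi^3}\)
for all \(i\leq4\). Now use \eqref{eq:roots}.
\end{proof}

\begin{lemma}[Difference lemma]\label{lem:difference}
Let \(F\in\Int(R^n)\) and \(c\in V^n\), and put
\[
 \Psi(y)=\frac{F_1(c+\pi y)-F_1(c)}{\pi}\qquad(y\in V^n).
\]
Then \(\Psi(V^n)\subseteq V\), and there are additive maps
\(\alpha,\beta:k^n\to k\) such that, for all \(y,z\in V^n\),
\[
 \overline{\Psi(y)}=\alpha(\bar y),\qquad
 \Psi(y+\pi z)\equiv\Psi(y)+\pi\beta(\bar z)\pmod{\pi^2}.
\]
\end{lemma}

\begin{proof}
Replacing \(F\) by \(F(c+X)-F(c)\), we may assume that \(c=0\) and
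\(F(0)=0\).

We first show that \(F_i\) respects congruence modulo \(\pi^3\) on
\(V^n\) for each \(i\leq4\). Choose \(j,l\leq4\) with
\(v(\theta_i-\theta_j)=2\) and \(v(\theta_i-\theta_l)=1\), and let
\(g=(\theta-\theta_j)(\theta-\theta_l)\in R\). For \(y,w\in V^n\), the
element \(F(y+gw)-F(y)\) of \(V[\theta]\) vanishes in coordinates \(j\)
and \(l\), so it lies in \(gR\). Its \(i\)-th coordinate is
\(F_i(y+g_iw)-F_i(y)\), and \(v(g_i)=3\). This proves the claim.

For \(i\leq4\), put \(\Psi_i(y)=F_i(\pi y)/\pi\). Its class modulo
\(\pi^2V\) depends only on \(y\) modulo \(\pi^2\). Given
\(y,z\in V^n\), let \(x=\pi y+\theta(z-y)\in R^n\). Modulo \(\pi^3\),
the vectors \(x_1,x_2,x_3,x_4\) are
\[
 \pi y,\qquad \pi\big((1-\pi)y+\pi z\big),\qquad
 \pi z,\qquad \pi\big((1+\pi)z-\pi y\big).
\]
Apply Lemma~\ref{lem:relations} to \(F(x)\). Its first assertion gives
\(\Psi_3(z)-\Psi_1(y)\in V\). Taking \(y=0\) or \(z=0\) shows that
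\(\Psi_3\) and \(\Psi_1\) have values in \(V\). Its second assertion
gives, modulo \(\pi^2\),
\begin{align*}
 \Psi_2\big((1-\pi)y+\pi z\big)&\equiv(1-\pi)\Psi_1(y)+\pi\Psi_3(z),\\
 \Psi_4\big((1+\pi)z-\pi y\big)&\equiv(1+\pi)\Psi_3(z)-\pi\Psi_1(y).
\end{align*}
The left side of the first line is unchanged modulo \(\pi^2\) when
\((y,z)\) is replaced by \((y+\pi z,0)\). The same holds for the second
line and \((0,z-\pi y)\). Comparing right sides, we obtain
\begin{equation}
 \Psi_1(y+\pi z)\equiv\Psi_1(y)+\pi\Psi_3(z),\qquad
 \Psi_3(z-\pi y)\equiv\Psi_3(z)-\pi\Psi_1(y)\pmod{\pi^2}.
 \label{eq:shift}
\end{equation}
In particular, the reductions of \(\Psi_1\) and \(\Psi_3\) factor
through maps \(\alpha,\beta:k^n\to k\). Applying the first congruence
to \(y+\pi z+\pi z'\) in one step and in two steps shows that \(\beta\)
is additive. The second does the same for \(\alpha\). Since
\(\Psi=\Psi_1\), the lemma follows.
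\end{proof}

\section{The grid-sum invariant and the extension}
\label{sec:invariant}

Fix \(n\geq1\) and put \(\Lambda=k^{n+1}\). Choose a lift \([a]\in V\)
of each \(a\in k\), with \([0]=0\), and lift vectors coordinatewise.
Call a map \(\varphi:\Lambda\to V\) \emph{balanced} if its reduction
\(\bar\varphi:\Lambda\to k\) is additive and
\[
 \sum_{u\in\Lambda}\varphi(u)\in\pi^2V.
\]
The balanced maps form a \(V\)-module.

\begin{lemma}\label{lem:sum}
Let \(1\leq r\leq n\), let \(\ell:\Lambda\to k^r\) be additive, and let
\(h:k^r\to V\) have additive reduction. Then \(h\circ\ell\) is
balanced.
\end{lemma}

\begin{proof}
The reduction of \(h\circ\ell\) is additive, and the sum of its values
is
\[
 |\ker\ell|\sum_{a\in\ell(\Lambda)}h(a).
\]
Since \(r<n+1\), the prime \(p\) divides \(|\ker\ell|\). This finishes
the proof in characteristic \(p\). If \(O=\Z\), then \(pV=\pi V\) and
\(p\) is odd. The elements of the odd-order group \(\ell(\Lambda)\) sum
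to zero, so the inner sum also lies in \(\pi V\).
\end{proof}

For \(s\in R^\Lambda\), put \(\varphi_s(u)=(s(u)_1-s(0)_1)/\pi\), and
define
\[
 S=\{s\in R^\Lambda:\varphi_s\text{ has values in \(V\) and is balanced}\}.
\]

\begin{proposition}\label{prop:invariant}
The set \(S\) is a compact open subring of \(R^\Lambda\). It contains
the constant functions and the functions
\[
 \xi^{(j)}(u)=\pi[u_j]\qquad(1\leq j\leq n+1).
\]
Moreover, \(F(S^n)\subseteq S\) for every \(F\in\Int(R^n)\), where
\(F\) is applied pointwise.
\end{proposition}

\begin{proof}
The set \(S\) is a \(V\)-submodule containing the constants and
\(R^\Lambda\cap\pi^3(V^d)^\Lambda\). It is therefore open and compact.
It contains \(\xi^{(j)}\) by Lemma~\ref{lem:sum} with \(r=1\).

For \(s,s'\in S\), we have
\[
 \varphi_{ss'}=s(0)_1\varphi_{s'}+s'(0)_1\varphi_s+\pi\varphi_s\varphi_{s'}.
\]
To see that \(ss'\in S\), it suffices to show that
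\(\sum_u\bar\varphi_s(u)\bar\varphi_{s'}(u)=0\). Consider the additive
map \((\bar\varphi_s,\bar\varphi_{s'}):\Lambda\to k^2\). If it is not
injective, all its fibres have size divisible by \(p\), and the sum
vanishes. If it is injective, it is bijective, and the sum is
\((\sum_{a\in k}a)^2\). This is zero because \(q>2\).

Now let \(F\in\Int(R^n)\) and \(s=(s^{(1)},\ldots,s^{(n)})\in S^n\).
Put \(\varphi=(\varphi_{s^{(1)}},\ldots,\varphi_{s^{(n)}})\) and
\(\ell=\bar\varphi:\Lambda\to k^n\). Apply Lemma~\ref{lem:difference}
with \(c=s(0)_1\). Then \(\varphi_{F(s)}=\Psi\circ\varphi\) has values
in \(V\) and additive reduction \(\alpha\circ\ell\). Write
\[
 \varphi(u)=[\ell(u)]+\pi w(u),\qquad w(u)\in V^n.
\]
Each coordinate of \(\varphi\) is balanced by hypothesis, and each
coordinate of \([\ell]\) is balanced by Lemma~\ref{lem:sum}. Hence
\(\sum_u\bar w(u)=0\), and
\[
 \sum_u\Psi(\varphi(u))
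 \equiv\sum_u\Psi([\ell(u)])+\pi\beta\Big(\sum_u\bar w(u)\Big)
 \equiv\sum_u\Psi([\ell(u)])\pmod{\pi^2}.
\]
The last sum lies in \(\pi^2V\) by Lemma~\ref{lem:sum}, applied with
\(r=n\) and \(h(a)=\Psi([a])\). Thus \(F(s)\in S\).
\end{proof}

We now realize \(S\) as the completion of a domain. Choose a prime
\(\varpi\) of \(O\) that divides neither \(\pi\) nor the nonzero
discriminant of \(f\). Lemma~\ref{lem:split} gives a monic
\(h\in O[X]\) of degree \(|\Lambda|\), Eisenstein at \(\varpi\), with
distinct roots \(\eta_u\in V\) indexed by \(u\in\Lambda\). Since
\(\varpi\) is unramified in \(K\), the polynomial \(h\) is Eisenstein
at a prime of \(K\). Hence \(K'=K[\eta]=K[X]/(h)\) is a field. Sending
\(\eta\) to \((\eta_u)_u\) identifies \(K'\otimes_OV\) with
\((L^d)^\Lambda\). Under this identification \(K'\) is dense, and \(K\)
consists of constant functions. Define
\[
 A_n=K'\cap S.
\]

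\begin{proposition}\label{prop:An}
The domain \(A_n\) is a module-finite extension of \(D_{(\pi)}\) and is
dense in \(S\). It is \(n\)-PC over both \(D\) and \(D_{(\pi)}\).
\end{proposition}

\begin{proof}
The ring \(A_n\) contains \(D_{(\pi)}\) because \(S\) contains the
constants, and it is dense because \(S\) is open. By compactness,
\(S\subseteq\pi^{-M}(D[\eta]\otimes_OV)\) for some \(M\). Thus \(A_n\)
lies in the finite \(D_{(\pi)}\)-module \(\pi^{-M}D_{(\pi)}[\eta]\),
and so it is finite. If \(F\) belongs to \(\Int(D^n)\) or
\(\Int(D_{(\pi)}^n)\), then \(F(A_n^n)\) lies in \(K'\), and it lies in
\(S\) by Proposition~\ref{prop:invariant}.
\end{proof}

\section{A separating polynomial in \texorpdfstring{\(n+1\)}{n+1} variables}
\label{sec:separation}

Choose \(N\geq3\) with \(\pi^NV^d\subseteq R\). The element
\(e^*=\prod_{i=3}^d(\theta-\theta_i)\) of \(R\) has first two
coordinates of valuation \(2\), and its other coordinates are zero.
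Choose \(e\in D\) with \(e-e^*\in\pi^NV^d\). Then \(v(e_1)=2\) and
\(e\in\pi V^d\). Put
\[
 \rho(X)=\frac{X-X^q}{\pi},\qquad
 P(X_1,\ldots,X_{n+1})=e\prod_{j=1}^{n+1}\rho(X_j)^{q(q-1)}.
\]

\begin{proposition}\label{prop:separation}
The polynomial \(P\) belongs to \(\Int(D^{n+1})\), but
\(P(\xi^{(1)},\ldots,\xi^{(n+1)})\notin S\).
\end{proposition}

\begin{proof}
Let \(r\in R\). Then \(\rho(r)\in V^d\), and
\(r_1\equiv r_2\pmod{\pi^2}\) by Lemma~\ref{lem:relations}. Hence
\(\rho(r_1)\equiv\rho(r_2)\pmod\pi\), and so
\(\rho(r_1)^q\equiv\rho(r_2)^q\pmod{\pi^2}\). It follows that every
value of \(P\) on \(R^{n+1}\) has the form \(ey\), with \(y\in V^d\)
and \(y_1\equiv y_2\pmod{\pi^2}\). Since \(v(\theta_1-\theta_2)=2\),
there are \(a,b\in V\) with \(y_i=a+b\theta_i\) for \(i=1,2\).
Therefore
\[
 ey=e^*(a+b\theta)+(e-e^*)y\in R.
\]
The coefficients of \(P\) lie in \(D[1/\pi]\), so
\eqref{eq:intersect} gives \(P\in\Int(D^{n+1})\).

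Let \(s=P(\xi^{(1)},\ldots,\xi^{(n+1)})\). Then \(s(0)=0\), and
\(\rho(\pi[a])\) reduces to \(a\). Thus, modulo \(\pi^2\), the value
\(\varphi_s(u)\) is \(e_1/\pi\) if all \(u_j\ne0\), and is \(0\)
otherwise. Consequently
\[
 \sum_{u\in\Lambda}\varphi_s(u)\equiv(q-1)^{n+1}\frac{e_1}{\pi}
 \not\equiv0\pmod{\pi^2},
\]
and \(s\notin S\).
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The order \(D\) does not depend on \(n\), and
Proposition~\ref{prop:An} gives the inclusions. If \(P\) mapped
\(A_n^{n+1}\) into \(A_n\), then by density it would map \(S^{n+1}\)
into the closed set \(S\), contrary to
Proposition~\ref{prop:separation}. Since
\(P\in\Int(D^{n+1})\subseteq\Int(D_{(\pi)}^{n+1})\), the extension is
not \((n+1)\)-PC over either base. If \(d=4\), then
\(D/\pi D\cong k[X]/(X^4)\), so \(D_{(\pi)}\) is local.

For the explicit example, let
\[
 g(X)=X^4-5X^2+31=(X^2-1)(X^2-4)+27.
\]
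If \(\delta\) is a root, then \(\delta^2\) is a quadratic irrational
whose norm \(31\) is not a square. Hence \(g\) is irreducible. At
\(c=\pm1,\pm2\) we have \(v_3(g(c))=3\) and \(v_3(g'(c))=1\), so \(g\)
has a root in \(\Z_3\) congruent to \(c\) modulo \(9\). The conjugates
of \(\theta=3(\delta+2)\) are thus congruent to \(0,9,3,12\) modulo
\(27\), as \eqref{eq:roots} requires.
\end{proof}

\begin{corollary}\label{cor:orders}
For each \(O\) and each \(n\geq1\), there are orders
\(D'\subseteq A'\) with the same quotient field such that the extension
is \(n\)-PC but not \((n+1)\)-PC.
\end{corollary}

\begin{proof}
Let \(B=D[\eta][1/\pi]\) and \(R'=R+\pi^N(V^d)^\Lambda\), with \(R\)
embedded as the constants. Then \(R'\) is a compact open subring of
\(S\). The rings \(D'=B\cap R'\) and \(A'=B\cap S\) are orders in
\(K'\). They are dense in \(R'\) and \(S\), respectively, and
\(D'[1/\pi]=B\).

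Let \(F\in\Int((D')^n)\), and view it as a family
\((F^{(u)})_{u\in\Lambda}\) of polynomials over \(L^d\). It maps
\((R')^n\) into \(R'\). Evaluating at constants shows that each
\(F^{(u)}\) lies in \(\Int(R^n)\) and agrees with \(F^{(0)}\) on
\(R^n\) modulo \(\pi^NV^d\). Hence \(F(s)-F^{(0)}(s)\in S\) for
\(s\in S^n\), and Proposition~\ref{prop:invariant} gives \(F(s)\in S\).
Also \(F(B^n)\subseteq B\) by (F1). Thus the extension is \(n\)-PC.

Changing the arguments of \(P\) within \(V^d\) by elements of
\(\pi^NV^d\) changes its value by an element of
\(e\pi^{N-1}V^d\subseteq\pi^NV^d\). So \(P\) maps \((R')^{n+1}\) into
\(R'\), and \(P\in\Int((D')^{n+1})\). By density and
Proposition~\ref{prop:separation}, it does not map \((A')^{n+1}\) into
\(A'\).
\end{proof}

\section{Reduction to a finite ring}
\label{sec:finite}

The notation of Sections~\ref{sec:order}--\ref{sec:separation} is now
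released. Until \cref{thm:criterion}, let \(D\) be a one-dimensional
Noetherian local domain with finite residue field and quotient field
\(K\), whose integral closure \(T\) is finite over \(D\). Then \(T\) is
a semilocal principal ideal domain. Its completion is a product
\(\widehat T=V_1\times\cdots\times V_b\) of compact discrete valuation
rings, and \(R=\widehat D\) is a compact open subring with
\(K\cap R=D\). Fix a nonzero nonunit \(c\in D\) with \(cT\subseteq D\).

The branches \(\q_i\) are the kernels of the projections
\(R\to V_i\). Let \(R_i\) be the image of the \(i\)-th projection, and
put
\[
 E_i=\bigcap_{j\ne i}\q_j,\qquad E=E_1\oplus\cdots\oplus E_b,\qquad
 C=R/E,\qquad I_i=(\q_i+E)/E,
\]
with \(E_1=R\) if \(b=1\). Thus \(E_i\) consists of the elements of
\(R\) supported in coordinate \(i\), and we also regard it as an ideal
of \(R_i\). Since \(c\widehat T\subseteq E\), the ring \(C\) is finite.

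For an ideal \(J\), write \(J^{\times m}\) for its Cartesian power. A
function of \(m\) variables \emph{preserves} \(J\) if arguments
congruent modulo \(J^{\times m}\) have values congruent modulo \(J\). A
function preserving two ideals preserves their sum and their
intersection. Let \(\CC_m(R)\) be the ring of continuous functions
\(R^m\to R\) preserving every \(\q_i\), with the uniform topology. Let
\(\CC_m(C)\) be the ring of functions \(C^m\to C\) preserving every
\(I_i\). Each \(F\in\CC_m(R)\) preserves \(E\), and so induces a
function \(\widetilde F\in\CC_m(C)\). By continuity,
\(\Int(D^m)\subseteq\CC_m(R)\).

\begin{lemma}\label{lem:dense}
The ring \(\Int(D^m)\) is dense in \(\CC_m(R)\), and
\(F\mapsto\widetilde F\) maps it onto \(\CC_m(C)\).
\end{lemma}

\begin{proof}
By Kaplansky's theorem \cite{Kaplansky}, a continuous function from a
compact subset of a discretely valued field into that field is a
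uniform limit of polynomials. The same then holds on a finite power of
the subset, since locally constant functions there are sums of products
of unary ones.

The \(i\)-th coordinate of \(F\in\CC_m(R)\) is given by a continuous
function \(F_i:R_i^m\to V_i\). Approximate each \(F_i\) by a polynomial
over \(\Frac(V_i)\). Then approximate the coefficients of these \(b\)
polynomials simultaneously by elements of \(K\), using weak
approximation. For any \(N\geq1\), this yields a polynomial \(G\) over
\(K\) with \((G-F)(R^m)\subseteq c^N\widehat T\subseteq R\). Hence
\(G(D^m)\subseteq K\cap R=D\), which proves density.

Let \(\phi\in\CC_m(C)\). It induces an \(m\)-ary function on each ring
\(C/I_i=R_i/E_i\). Lift that function to a locally constant
\(F_i:R_i^m\to R_i\). If \(x\in R^m\) and \(y\in R\) lifts
\(\phi(x\bmod E)\), then \(F_i(x_i)-y_i\in E_i\) for every \(i\). So
\(F(x)=(F_i(x_i))_i\) lies in \(y+E\subseteq R\). Thus \(F\in\CC_m(R)\)
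and \(\widetilde F=\phi\). Since \(E\) is open, every polynomial close
enough to \(F\) also induces \(\phi\).
\end{proof}

Following Elliott \cite{Elliott2007}, let \(\Int_w(D^m)\) be the
subring of \(\Int(D^m)\) obtained by closing \(D[X_1,\ldots,X_m]\)
under ring operations and substitution into members of \(\Int(D)\). The
next proof encodes several arguments in a single one, in the spirit of
Kolmogorov's superposition theorem. Its last paragraph is the usual
regular-basis argument, as in \cite{CahenChabert,Elliott2007}. We write
\(\one_Y\) for the indicator function of a set \(Y\), and
\(x^{(1)},\ldots,x^{(m)}\) for the entries of an \(m\)-tuple \(x\).

\begin{lemma}\label{lem:kernel}
If \(G\in\Int(D^m)\) and \(\widetilde G=0\), then \(G\in\Int_w(D^m)\).
\end{lemma}

\begin{proof}
Let \(\mathcal B\) be the closure of \(\Int_w(D^m)\) in \(\CC_m(R)\).
By Lemma~\ref{lem:dense} and uniform continuity, it is a ring closed
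under substitution into members of \(\CC_1(R)\). We first show that
\(G\in\mathcal B\).

Write \(G=\sum_iG_i\), where \(G_i\) has values in \(E_i\). The
function \(G_i\) is continuous and constant on cosets of
\(\q_i^{\times m}\). Put \(J=\q_i+c^NR\), an ideal of finite index. As
\(N\to\infty\), the function \(G_i\) is a uniform limit of finite sums
of functions \(w\one_{a+J^{\times m}}\) with \(w\in E_i\) and
\(a\in R^m\). For \(w\in E_i\) and \(r\in R\), the unary function
\(w\one_{r+J}\) lies in \(\CC_1(R)\). Indeed, it is constant on cosets
of \(\q_i\) and has values in every other \(\q_j\). Fix a nonzero
\(\varepsilon\in E_i\). Since \(\varepsilon^m\notin\q_i\), we have
\(\varepsilon^m\notin J\) for large \(N\), and then
\[
 w\one_{a+J^{\times m}}(x)
 =w\one_{\varepsilon^m+J}\Big(\prod_{j=1}^m\varepsilon\one_{a^{(j)}+J}(x^{(j)})\Big).
\]
The right side belongs to \(\mathcal B\). Hence so do \(G_i\) and
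\(G\).

It follows that \(G=H+c^mG'\), where \(H\in\Int_w(D^m)\) and \(G'\) is
a polynomial over \(K\) with \(G'(D^m)\subseteq T\). For each \(j\),
the unary polynomials of degree at most \(j\) that map \(D\) into \(T\)
form a finite \(T\)-module, by Lagrange interpolation. Their
coefficients of \(X^j\) therefore form a nonzero principal fractional
ideal. Choosing a polynomial \(f_j\) that realizes a generator, we get
a \(T\)-basis \(f_0,f_1,\ldots\) of the module of all polynomials
mapping \(D\) into \(T\), with \(\deg f_j=j\). Expanding one variable
at a time shows that \(G'\) is a \(T\)-linear combination of products
\(f_{j_1}(X_1)\cdots f_{j_m}(X_m)\). Since \(ctf_j\in\Int(D)\) for all
\(t\in T\), we conclude that \(c^mG'\in\Int_w(D^m)\).
\end{proof}

Let \(\Gamma_{n,m}(C)\) be the smallest subring of \(\CC_m(C)\) that
contains the coordinate functions and is closed under substitution into
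members of \(\CC_n(C)\). It contains the constants and
\(\Gamma_{1,m}(C)\).

\begin{theorem}[Finite criterion]\label{thm:criterion}
Let \(D\) be a one-dimensional Noetherian domain, not necessarily
local, whose integral closure is finite over \(D\). For each maximal
ideal \(\p\) with finite residue field, let \(C_\p\) be the finite ring
attached above to \(D_\p\). Then every \(n\)-PC extension of \(D\) is
\(m\)-PC if and only if \(\Gamma_{n,m}(C_\p)=\CC_m(C_\p)\) for all such
\(\p\).
\end{theorem}

\begin{proof}
Assume the equalities, and let \(A\) be an \(n\)-PC extension. For a
maximal ideal \(\p\), put \(A_\p=(D\setminus\p)^{-1}A\). By (F1), it is
\(n\)-PC over \(D_\p\). So the ring
\[
 \mathcal A=\Int(D_\p^m)\cap\Int(A_\p^m)
\]
is closed under substitution into members of \(\Int(D_\p^n)\), and it
contains \(\Int_w(D_\p^m)\). We claim that
\(\mathcal A=\Int(D_\p^m)\). If the residue field is infinite, this
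follows from (F2). Otherwise, Lemma~\ref{lem:dense} shows that the
image of \(\mathcal A\) under \(F\mapsto\widetilde F\) contains
\(\Gamma_{n,m}(C_\p)=\CC_m(C_\p)\), and Lemma~\ref{lem:kernel} shows
that \(\mathcal A\) contains the kernel. This proves the claim. Every
\(F\in\Int(D^m)\) therefore maps \(A^m\) into \(\bigcap_\p A_\p=A\).

Conversely, suppose that equality fails at \(\p\), and let
\[
 A=\{G\in\Int(D^m):\widetilde G\in\Gamma_{n,m}(C_\p)\}.
\]
This is an \(n\)-PC extension of \(D\) containing
\(X_1,\ldots,X_m\). By Lemma~\ref{lem:dense}, some
\(G\in\Int(D_\p^m)\) has \(\widetilde G\notin\Gamma_{n,m}(C_\p)\).
Elements of \(D\setminus\p\) are units in \(C_\p\), so by (F1) we may
take \(G\in\Int(D^m)\). Then \(G(X_1,\ldots,X_m)\notin A\), and \(A\)
is not \(m\)-PC.
\end{proof}

\section{At most three branches}
\label{sec:three}

We keep the local notation of Section~\ref{sec:finite} and abbreviate
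\(\CC_m(C)\) and \(\Gamma_{n,m}(C)\) to \(\CC_m\) and \(\Gamma_{n,m}\).

\begin{lemma}\label{lem:two}
If \(b\leq2\), then \(\Gamma_{1,m}=\CC_m\) for all \(m\).
\end{lemma}

\begin{proof}
Here every \(\q_i\) lies in \(E\), so every \(I_i\) is zero and
\(\CC_1\) contains all unary functions. Any function on \(C^m\) is a
\(C\)-linear combination of products of unary indicator functions.
\end{proof}

Now let \(b=3\). Then
\begin{equation}
 I_i\cap I_j=0\qquad(i\ne j).
 \label{eq:disjoint}
\end{equation}
For example, an element of \((\q_1+E)\cap(\q_2+E)\) has its first two
coordinates in \(E_1\) and \(E_2\), and subtracting them leaves an
element of \(E_3\). Put \(I=I_1+I_2+I_3\), and let \(J_i\) be the sum
of the two ideals \(I_j\) with \(j\ne i\). Since
\(E\subseteq\q_1+\q_2\), the ideal \(I\) of the local ring \(C\) is
proper, and
\[
 [I:J_3]=[\q_1+\q_2+\q_3:\q_1+\q_2].
\]
Let \(M_0\) be the set of functions \(C^m\to C\) that are constant on
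cosets of \(I^{\times m}\). For \(i=1,2,3\), let \(M_i\) be the set of
functions \(C^m\to I_i\) that are constant on cosets of
\(J_i^{\times m}\). All four sets lie in \(\CC_m\).

\begin{lemma}\label{lem:decompose}
The ring \(\CC_m\) is generated by \(M_0,M_1,M_2,M_3\) and the
functions \(x\mapsto g(x^{(j)})\) with \(g\in\CC_1\).
\end{lemma}

\begin{proof}
The indicator functions of the cosets of \(I^{\times m}\) lie in
\(M_0\) and sum to \(1\), and the proposed generating set is invariant
under translation of the arguments. It therefore suffices to generate
\(\one_{I^{\times m}}F\) for each \(F\in\CC_m\). After subtracting
\(F(0)\), and then the restrictions of \(F\) to the coordinate axes, we
may assume that \(F\) vanishes on those axes.

Let \(u_i\in I_i^{\times m}\) for \(i=1,2,3\). For \(i\ne j\) and
\(x\in C^m\), the element
\[
 F(x+u_i+u_j)-F(x+u_i)-F(x+u_j)+F(x)
\]
lies in both \(I_i\) and \(I_j\), so it is zero by
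\eqref{eq:disjoint}. Hence
\begin{equation}
 F(u_1+u_2+u_3)=F(u_1)+F(u_2)+F(u_3),\qquad F(u_i)\in I_i.
 \label{eq:additive}
\end{equation}
Let \(w\in(I_3\cap J_3)^{\times m}\), and write \(w=w_1+w_2\) with
\(w_i\in I_i^{\times m}\). Two applications of \eqref{eq:additive} give
\(F(u_3+w)=F(u_3)+F(w)\). The last term vanishes when \(w\) lies on an
axis. Changing one entry at a time, we get \(F(u_3+w)=F(u_3)\) for all
such \(w\).

The rule \(H_3(u_1+u_2+u_3)=F(u_3)\), extended by zero outside
\(I^{\times m}\), thus defines an element \(H_3\) of \(M_3\). Define
\(H_1\) and \(H_2\) in the same way. By \eqref{eq:additive},
\(\one_{I^{\times m}}F=H_1+H_2+H_3\).
\end{proof}

\begin{proposition}\label{prop:generate}
For all \(m\), one has \(\Gamma_{2,m}=\CC_m\). If \([I:J_i]\ne2\) for
every \(i\), then also \(\Gamma_{1,m}=\CC_m\).
\end{proposition}

\begin{proof}
Products of unary indicator functions give
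\(M_0\subseteq\Gamma_{1,m}\). If \(J_i=I\), then \(M_i\subseteq M_0\).
Suppose that \(J_i\ne I\). Call \(Y\subseteq C^m\) \emph{good} if
\(w\one_Y\in\Gamma_{n,m}\) for all \(w\in I_i\). The sets
\(\{x:x^{(j)}\in a+J_i\}\) are good. If good sets are closed under
intersection, then every coset of \(J_i^{\times m}\) is good, and
\(M_i\subseteq\Gamma_{n,m}\). Let \(Y,Y'\) be good, and recall that
\(I_i\) maps onto \(I/J_i\).

If \([I:J_i]\geq3\), choose \(\varepsilon,\varepsilon'\in I_i\) such
that none of \(\varepsilon,\varepsilon',\varepsilon+\varepsilon'\) lies
in \(J_i\). Then
\[
 w\one_{Y\cap Y'}
 =w\one_{\varepsilon+\varepsilon'+J_i}(\varepsilon\one_Y+\varepsilon'\one_{Y'}),
\]
which uses only a unary substitution. If \(n=2\), choose any
\(\varepsilon\in I_i\setminus J_i\) and use
\[
 w\one_{Y\cap Y'}
 =w\one_{(\varepsilon+J_i)\times(\varepsilon+J_i)}(\varepsilon\one_Y,\varepsilon\one_{Y'}).
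\]
In both cases \(Y\cap Y'\) is good. Lemma~\ref{lem:decompose} completes
the proof.
\end{proof}

\begin{proposition}\label{prop:indextwo}
If \([I:J_3]=2\), then \(\Gamma_{1,2}\ne\CC_2\).
\end{proposition}

\begin{proof}
Put \(J=J_3\). Every \(G\in\CC_2\) preserves \(I\) and \(J\), so
\(x\mapsto G(x)-G(0)\) induces a map
\(G^\flat:(I/J)\times(I/J)\to I/J\). Let \(\Gamma'\) be the set of
those \(G\) for which \(G^\flat\) is additive. It is an additive group
containing the constants and the coordinate functions. The simple
\(C\)-module \(I/J\) is killed by \(I\). Hence
\((GH)^\flat=G(0)H^\flat+H(0)G^\flat\), and \(\Gamma'\) is a ring.

For \(g\in\CC_1\), the map \(g(G)^\flat\) is \(G^\flat\) followed by
the self-map of \(I/J\) induced by \(z\mapsto g(G(0)+z)-g(G(0))\). That
self-map fixes zero, so it is additive, because \(I/J\) has two
elements. Thus \(\Gamma_{1,2}\subseteq\Gamma'\). However, for
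\(\varepsilon\in I_3\setminus J\), the function
\(G=\varepsilon\one_{(\varepsilon+J)\times(\varepsilon+J)}\) lies in
\(\CC_2\). Its map \(G^\flat\) is nonzero at exactly one of four
points, and so is not additive.
\end{proof}

\begin{proof}[Proof of \cref{thm:three}]
Combine \cref{thm:criterion} with Lemma~\ref{lem:two} and
Propositions~\ref{prop:generate} and~\ref{prop:indextwo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
An order of degree \(d\) has finite integral closure and at most \(d\)
branches at each maximal ideal. An index equal to \(2\) cannot occur in
an \(\F_p\)-algebra with \(p\) odd. By
Theorems~\ref{thm:main} and~\ref{thm:three}, it remains only to find
cubic orders over \(\Z\) and \(\F_2[t]\) for which the index is \(2\).

Take \(\pi=2\) or \(\pi=t\), respectively, and let \(\alpha\) be a root
of
\[
 X^3-X^2-2X-8\qquad\text{or}\qquad X^3+X^2+tX+t^4.
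\]
These cubics have no root in \(O\), so they are irreducible. Their
Newton polygons show that they split over the \(\pi\)-adic completion
\(V\) of \(O\), with roots \(\alpha_1,\alpha_2,\alpha_3\) satisfying
\(v(\alpha_1)>v(\alpha_2)=1>v(\alpha_3)=0\). Put \(D=O[\pi\alpha]\).
The ring \(R=D\otimes_OV\) is local, with branches
\(\q_i=(\pi\alpha-\pi\alpha_i)R\). We have
\[
 R/(\q_1+\q_2)\cong V/\pi^2V,\qquad
 R/(\q_1+\q_2+\q_3)\cong V/\pi V\cong\F_2,
\]
so the index is \(2\).
\end{proof}

\begin{remark}[Scope of the results]\label{rem:scope}
\Cref{thm:three} needs both dimension one and finiteness of the
integral closure, even when the completion has only one minimal prime.
This can be seen with the invariant of Tran and Nguyen
\cite[Proposition~3.3]{TranNguyen}. Let \(D\) have characteristic
\(2\), and let \(W\) be an overring with \(g'(D)\subseteq W\) for all
\(g\in\Int(D)\). By the product and chain rules and the identity
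\(g''=0\), the polynomials \(G\in\Int(D^2)\) for which
\(G_X,G_Y,G_{XY}\) have values in \(W\) at the origin form a WPC
extension of \(D\). This extension is not \(2\)-PC if
\(\lambda(X^2+X)(Y^2+Y)\in\Int(D^2)\) for some \(\lambda\notin W\).

For dimension two, take \(B=\F_4[[x,y]]\) and
\(D=\F_2+\F_2x+(x^2,y)B\). Applying (F1) and (F2) at the height-one
primes gives \(\Int(D)\subseteq B[X]\). Then
\(g(a+x)-g(a)\equiv xg'(a)\pmod{x^2B}\) shows that
\(W=\F_2+(x,y)B\) works. Any \(\lambda\in\F_4\setminus\F_2\) will do,
since \((x,y)^2B\subseteq D\).

For dimension one, recall that a complete Noetherian local ring of
positive depth containing a field is the completion of a Noetherian
local domain \cite{Lech}. Let \((D,\p)\) be such a domain with
completion \(R=\F_2[[t]][\varepsilon]/(\varepsilon^2)\). Since
\(g(a+\varepsilon)-g(a)=\varepsilon g'(a)\in R\), the ring
\(W=\{z\in\Frac(D):\varepsilon z\in R\}\) works. Choose
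\(\pi\in D\cap(t+t^2R)\). Then \(\p^2\subseteq\pi D\), and
\(\lambda=1/\pi\) will do.

For a given order with four or more branches at some point,
\cref{thm:criterion} reduces each individual implication
``\(n\)-PC \(\Rightarrow\) \(m\)-PC'' to a computation in finite rings.
We do not have a closed-form description, like \cref{thm:three}(2), of
the orders of this kind over which WPC implies APC.
\end{remark}

\end{document}
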